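\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\oMc}{\overline{\mathcal{M}}}
\newcommand{\oEc}{\overline{\mathcal{E}}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\gl}{\mathrm{gl}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{A Short Proof that Embedded Curves Form a Modular Operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

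\begin{abstract}
Kondo, Siegel and Wolfson showed that $k$-log-canonically embedded curves form a
modular operad for $k\ge5$, a stable cyclic operad for $k\ge2$, and, in genus
$0$, a cyclic operad for $k\ge1$. We give a short proof of all three statements.
It yields the modular operad for every $k\ge3$, and this bound is sharp.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}[cf.\ \cite{KSW}]\label{def:emb}
For a stable marked curve $(\pi\colon C\to S,\{\sigma_i\}_{i=1}^n)$ over a
scheme $S$, put
\[
  L_C=\omega_{C/S}\Bigl(\sum_{i=1}^n\sigma_i\Bigr)^{\otimes k},\qquad
  H_C=\pi_*L_C,
\]
and let $P_C\to S$ be the projective bundle of lines in $H_C^\vee$, that is, of
invertible quotients of $H_C$. A \emph{$k$-log-canonical embedding} of $C$ is a
closed immersion $\eta\colon C\to P_C$ over $S$ given by the complete linear
system of $L_C$. This means that $\eta^*\Oc(1)\cong L_C$ locally on $S$, and
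that pullback of linear forms is an isomorphism $H_C\to\pi_*\eta^*\Oc(1)$.
\end{definition}

Let $\oEc^k_{g,n}$ be the moduli stack of stable curves of genus $g$ with $n$
marked points and such an embedding. Kondo, Siegel and Wolfson \cite{KSW} glue
two marked points of an embedded curve by projecting from a point of the line
that joins them. We recall their construction in Section~\ref{sec:glue}. According
to whether the points lie on two curves or on one, it gives maps
\begin{align}
  \oEc^k_{g_1,n_1+1}\times\oEc^k_{g_2,n_2+1}&\to\oEc^k_{g_1+g_2,n_1+n_2},
  \label{eq:two}\\
  \oEc^k_{g,n+2}&\to\oEc^k_{g+1,n}.\label{eq:one}
\end{align}
The following is their main theorem \cite[Theorem 1.2]{KSW}, with the hypothesis
$k\ge5$ in the first part weakened to $k\ge3$.

\begin{theorem}\label{thm:main}\mbox{}
\begin{enumerate}
\item If $k\ge3$, then \eqref{eq:two} and \eqref{eq:one} are defined and make
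  $\{\oEc^k_{g,n}\}$ a modular operad $\oEc^k$ in DM-stacks.
\item If $k\ge1$, then \eqref{eq:two} is defined in genus $0$ and makes
  $\{\oEc^k_{0,n}\}$ a cyclic operad $\oEc^k_{0,c}$ in schemes.
\item If $k\ge2$, then \eqref{eq:two} is defined and makes $\{\oEc^k_{g,n}\}$ a
  stable cyclic operad $\oEc^k_c$ in DM-stacks.
\end{enumerate}
The forgetful maps $\oEc^k\to\oMc$, $\oEc^k_{0,c}\to\oMc_0$ and
$\oEc^k_c\to\oMc$ are maps of modular, cyclic and stable cyclic operads,
respectively.
\end{theorem}

The only earlier proof we know is that of \cite{KSW}. It studies the curve
before gluing. To see that the projection embeds the glued curve, it excludes
trisecant lines and quadrisecant planes, which is where $k\ge5$ is used. It then
checks associativity by comparing iterated projections.

We look instead at the curve $D$ after gluing. The projection induces on $D$ the
tautological map $\iota_D\colon D\to P_D$, which depends only on the marked
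curve $D$. This has two consequences. First, the secant geometry is unnecessary:
we only need $L_D$ to be very ample. Second, each gluing map is the composite of
forgetting the embedding, gluing in $\oMc$, and taking the tautological
embedding. All the operad axioms are therefore inherited from $\oMc$ at once.

The ingredients are known. The center of projection and the tautological section
both appear in \cite[Lemma 3.4, Remark 4.2]{KSW}, and log-canonical embeddings
with $g=0$, $k=1$ were studied by Kapranov \cite{Kap}. Very ampleness for $k\ge3$
is due to Deligne and Mumford \cite[Theorem 1.2]{DM} and, with marked points, to
Knudsen \cite[\S1]{Knu}. We prove it in full by the duality argument of
Catanese, Franciosi, Hulek and Reid \cite[Theorem 1.1]{CFHR}; see
\cite[\S17]{BFMV} for a similar application of their theorem. Our contribution
is the reduction of Theorem~\ref{thm:main} to these ingredients. No result of
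\cite{KSW} is assumed.

\section{Preliminaries on Log-Canonical Bundles}\label{sec:prelim}

Throughout, either $k\ge2$, or $k=1$ and all curves have arithmetic genus $0$.

We first work over an algebraically closed field. A local section of the
dualizing sheaf of a nodal curve $C$ is a $1$-form on the normalization, regular
except for at most simple poles with opposite residues over each node. Let
$B\subset C$ be a nonempty union of irreducible components, and let $B'$ be the
union of the others. The description just given shows that
$\omega_C|_B=\omega_B(B\cap B')$, and that $\omega_B$ is the subsheaf of
$\omega_C$ of sections vanishing on $B'$. For a stable marked curve $C$, the bundle
$\omega_C(\sum\sigma_i)$ has positive degree on every component. Hence the
integers
\[
  d=\deg\omega_C\bigl(\textstyle\sum\sigma_i\bigr)\big|_B,\qquad
  w=\deg\omega_B=-2\chi(\Oc_B)
\]
satisfy $d\ge1$ and $d\ge w$, and $w$ is even.

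\begin{lemma}\label{lem:van}
Let $C$ be a stable marked curve over an algebraically closed field, and let
$Z\subset C$ be a finite subscheme of length $\ell\ge0$. Suppose that $k\ge2$
and $\ell<k$, or that $C$ has genus $0$ and $\ell<k+2$. Then
$H^1(C,\Ic_ZL_C)=0$.
\end{lemma}

\begin{proof}
If not, Serre duality gives a nonzero map $\varphi\colon\Ic_ZL_C\to\omega_C$.
Let $B$ be the union of the components at whose generic points $\varphi$ is
nonzero. Both sheaves are contained in line bundles on a reduced curve, so their
sections are determined by their values at generic points. Thus $B$ is nonempty,
$\im\varphi$ is a subsheaf of finite colength in $\omega_B$, and $\ker\varphi$
consists of the sections that vanish on $B$. The last fact identifies
$\im\varphi$ with the image of $\Ic_ZL_C$ in $L_C|_B$, which has colength at
most $\ell$. Therefore
\[
  \chi(L_C|_B)-\ell\le\chi(\im\varphi)\le\chi(\omega_B),
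\]
and Riemann--Roch on $B$ gives $\ell\ge kd-w$.

Suppose $k\ge2$. If $w\le0$, then $kd-w\ge k$. Otherwise $w\ge2$, and
$kd-w\ge(k-1)w\ge k$. If $C$ has genus $0$, then $H^1(\Oc_B)$ is a quotient of
$H^1(\Oc_C)=0$, so $w\le-2$ and $kd-w\ge k+2$. This contradicts the hypothesis
on $\ell$ in each case.
\end{proof}

Recall that a line bundle $L$ on a projective scheme is very ample if and only
if it is globally generated and separates points and tangent vectors.
Equivalently, $H^0(L)\to H^0(L|_Z)$ is onto for every $Z$ of length at most $2$
(\cite[II.7.3]{Har}, \cite[Remark 2.1]{CFHR}). Taking $\ell=0,1,2$ in the lemma
gives the following.

\begin{corollary}\label{cor:ample}
The bundle $L_C$ is globally generated, and $H^1(C,L_C)=0$. If $k\ge3$, or if
$C$ has genus $0$, then $L_C$ is very ample.\qed
\end{corollary}

The next elementary fact is needed only for $k=2$.

\begin{lemma}\label{lem:union}
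Let $D$ be a projective nodal curve over an algebraically closed field, the
union of two subcurves $C_1,C_2$ meeting in a single node $x$. A line bundle $L$
on $D$ is very ample if its restrictions to $C_1$ and $C_2$ are.
\end{lemma}

\begin{proof}
A section of $L$ is a pair of sections on $C_1$ and $C_2$ that agree at $x$.
Each $C_a$ has a section that is nonzero at $x$, so every section on either
subcurve extends to $D$. Hence $L$ is globally generated and its sections embed
each $C_a$. It remains to separate a point $y\in C_1\setminus\{x\}$ from the
points of $C_2$, and to separate tangent vectors at $x$. For the first, take a
section on $C_1$ vanishing at $x$ but not at $y$, and extend it by zero. For the
second, take a section on each $C_a$ with a simple zero at $x$. Their extensions
by zero form a basis of $L\otimes\mathfrak m_x/\mathfrak m_x^2$.
\end{proof}

Now let $C$ be a stable marked curve over any scheme $S$. We use two standard
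facts about families; finite presentation reduces both to a noetherian base.
\begin{itemize}
\item Since $H^1$ vanishes on the fibers, $R^1\pi_*L_C=0$, and $H_C$ is a vector
  bundle whose formation commutes with base change \cite[III.12.11]{Har}.
\item For a morphism between proper $S$-schemes, the points of $S$ where the map
  on fibers is a closed immersion form an open set, and over this set the
  morphism is a closed immersion \cite[4.6.7]{EGA}.
\end{itemize}
By the first fact and Corollary~\ref{cor:ample}, the evaluation map
$\pi^*H_C\to L_C$ is onto. It defines the \emph{tautological map}
\[
  \iota_C\colon C\to P_C,
\]
which is compatible with base change and isomorphisms and does not depend on the
numbering of the marked points. By the second fact, $\iota_C$ is a closed
immersion exactly when $L_C$ is very ample on all geometric fibers. In that case
we call $C$ \emph{embeddable}.

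\begin{lemma}\label{lem:pgl}
A stable marked curve $C$ has a $k$-log-canonical embedding if and only if it is
embeddable. In that case, $A\mapsto A\iota_C$ is a bijection from $\Aut_S(P_C)$
to the set of these embeddings.
\end{lemma}

\begin{proof}
Given $\eta$, choose $\eta^*\Oc(1)\cong L_C$ locally on $S$. Pullback of linear
forms becomes an automorphism of $H_C$, and another choice multiplies it by a
unit of $\pi_*\Oc_C=\Oc_S$. It therefore induces a well-defined
$A\in\Aut_S(P_C)$, and $\eta=A\iota_C$ by construction. In particular $\iota_C$
is a closed immersion. Conversely, if $C$ is embeddable, then each $A\iota_C$ is
a $k$-log-canonical embedding, and this construction recovers $A$ from it.
\end{proof}

\section{Gluing by Projection}\label{sec:glue}

Consider one of the following two situations over $S$.
\begin{enumerate}
\item[(a)] $(C,\eta)$ is an embedded stable marked curve, $\sigma_1$ and
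  $\sigma_2$ are any two of its marked points, and $k\ge3$.
\item[(b)] $(C,\eta)$ is the disjoint union of two embedded stable marked curves
  $(C_1,\eta_1)$ and $(C_2,\eta_2)$, and $\sigma_a$ is any marked point of
  $C_a$.
\end{enumerate}
In (b) we define $L_C$, $H_C=H_{C_1}\oplus H_{C_2}$, $P_C$ and $\iota_C$ as
before, and regard $P_{C_1}$ and $P_{C_2}$ as disjoint linear subspaces of
$P_C$. In (a), Lemma~\ref{lem:pgl} gives $\eta=A\iota_C$ with
$A\in\Aut_S(P_C)$. In (b) the same holds locally on $S$: write
$\eta_a=A_a\iota_{C_a}$, and let $A$ be the direct sum of linear lifts of $A_1$
and $A_2$.

Let $q\colon C\to D=C/(\sigma_1\sim\sigma_2)$ be the usual gluing
\cite[\S3]{Knu}, and put $\sigma=q\sigma_1=q\sigma_2$. With the remaining marked
points, $D$ is a stable marked curve. Its functions are the functions on $C$
that agree along $\sigma_1$ and $\sigma_2$. \'Etale locally along $\sigma$ it is
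the curve $xy=0$ in $\mathbb A^2_S$, with $\omega_{D/S}$ generated by the form
equal to $dx/x$ on one branch and $-dy/y$ on the other. Thus
$q^*\omega_{D/S}=\omega_{C/S}(\sigma_1+\sigma_2)$, and so $q^*L_D=L_C$.

\begin{theorem}\label{thm:glue}
In either situation, suppose that $\eta=A\iota_C$.
\begin{enumerate}
\item These data determine a section $\gamma$ of the line through
  $\eta\sigma_1$ and $\eta\sigma_2$, disjoint from $\eta(C)$, and a projection
  $p\colon P_C\dashrightarrow P_D$ with center $\gamma$, such that
  \begin{equation}\label{eq:key}
    p\circ\eta=\iota_D\circ q.
  \end{equation}
\item The map $\iota_D$ is a closed immersion.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $e_a\colon H_C\to\sigma_a^*L_C=\sigma^*L_D$ be evaluation at $\sigma_a$.
Tensor the exact sequence $0\to\Oc_D\to q_*\Oc_C\to\sigma_*\Oc_S\to0$ with
$L_D$ and push it forward to $S$. The first higher direct image of $L_D$
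vanishes, so we obtain an exact sequence
\begin{equation}\label{eq:ses}
  0\to H_D\xrightarrow{\ q^*\ }H_C\xrightarrow{\ e_1-e_2\ }\sigma^*L_D\to0.
\end{equation}
The quotient $e_1-e_2$ is a section $\gamma_0$ of $P_C$. It lies on the line
through the sections $\iota_C\sigma_1$ and $\iota_C\sigma_2$, since these are
the quotients $e_1$ and $e_2$. By \eqref{eq:ses}, $H_D$ is the bundle of linear
forms vanishing on $\gamma_0$, so projection from $\gamma_0$ is a map
$p_0\colon P_C\dashrightarrow P_D$. These forms generate $L_D$, and hence
$q^*L_D=L_C$. So $\gamma_0$ misses $\iota_C(C)$, and $p_0\iota_C=\iota_Dq$. Now
take $\gamma=A\gamma_0$ and $p=p_0A^{-1}$.

(2) We must show that $L_D$ is very ample on geometric fibers. This is
Corollary~\ref{cor:ample} if $k\ge3$ or $D$ has genus $0$. Otherwise we are in
situation (b). There $L_D|_{C_a}=L_{C_a}$ is very ample on fibers, because $C_a$
is embedded, and Lemma~\ref{lem:union} applies.
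\end{proof}

The \emph{glued embedded curve} is $(D,\eta^{\gl})$, where $\eta^{\gl}$ is the
map that $p\eta$ induces on the quotient $D$. Equation \eqref{eq:key} says that
\begin{equation}\label{eq:taut}
  \eta^{\gl}=\iota_D.
\end{equation}
In particular $\eta^{\gl}$ is independent of the local lifts chosen in (b). It
is defined over all of $S$, and it is compatible with base change and
isomorphisms. This defines the maps \eqref{eq:two} and \eqref{eq:one} in the
ranges stated in Theorem~\ref{thm:main}.

\begin{remark}\label{rem:compare}
These are the gluing maps of \cite{KSW}. The proof of \cite[Lemma 3.4]{KSW}
obtains the center and the projection from \eqref{eq:ses}, and describes the
projected curve by the subsystem $H_D\subset H_C$. It identifies linear forms on
the ambient space with sections of $L_C$ by means of $\eta$, so that $A$ does
not appear in the notation. We have only made this identification explicit.

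The identification cannot be omitted. For general $A$, the map $p_0A\iota_C$ does
not identify $\sigma_1$ with $\sigma_2$. Nor can one use $p_0A\iota_C$ for those
$A$ where it works and then extend. To see this, take situation (a) over
$\mathbb C$, and split $H_C^\vee=\gamma_0\oplus H_D^\vee$, of dimension $N\ge4$.
For $b\in\GL_{N-1}$ we have $p_0(1\oplus b)\iota_C=b\,\iota_Dq$. An extension
would thus factor the quotient map $\GL_{N-1}\to\PGL_{N-1}$ through $\PGL_N$. On
fundamental groups this would give a surjection $\Zb/N\to\Zb/(N-1)$, which is
impossible.
\end{remark}

\section{Moduli of Embedded Curves}

\begin{definition}
The stack $\oEc^k_{g,n}$ assigns to $S$ the groupoid of pairs $(C,\eta)$, with
$C\in\oMc_{g,n}(S)$ and $\eta$ as in Definition~\ref{def:emb}. An isomorphism
$(C,\eta)\to(C',\eta')$ is an isomorphism $f$ of marked curves such that the
induced map $P_C\to P_{C'}$ carries $\eta$ to $\eta'f$. The group $S_n$ acts by
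renumbering the marked points.
\end{definition}

Let $\Uc^k_{g,n}\subset\oMc_{g,n}$ be the substack of embeddable curves. By
Section~\ref{sec:prelim} it is open and $S_n$-invariant, and it is all of
$\oMc_{g,n}$ if $k\ge3$ or $g=0$. We have $S_n$-equivariant maps
\[
\begin{aligned}
  u&\colon\oEc^k_{g,n}\to\Uc^k_{g,n},&\quad (C,\eta)&\mapsto C,\\
  s&\colon\Uc^k_{g,n}\to\oEc^k_{g,n},&\quad C&\mapsto(C,\iota_C),
\end{aligned}
\qquad\text{with } us=1.
\]
Lemma~\ref{lem:pgl} identifies $u$ with the smooth affine group scheme
$\PGL(H_C^\vee)$ of the universal curve over $\Uc^k_{g,n}$. Since $\oMc_{g,n}$
is a DM-stack, and a scheme when $g=0$ \cite{Knu}, the same holds for
$\oEc^k_{g,n}$. Theorem~\ref{thm:glue} and \eqref{eq:taut} now read as follows,
where $u$ is applied to a product factor by factor.

\begin{corollary}\label{cor:factor}
Let $\widetilde\mu$ be one of the maps \eqref{eq:two} or \eqref{eq:one}, with
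$k$ as in Theorem~\ref{thm:main}, and let $\mu$ be the corresponding gluing map
of $\oMc$. Then $\mu$ preserves the substacks $\Uc^k_{g,n}$, and
\[
  \widetilde\mu=s\circ\mu\circ u.
\]
\end{corollary}

\section{Operads of Embedded Curves}

\subsection*{Review of the Axioms}
We use the definitions of Getzler and Kapranov \cite{GK}, whose axioms are
listed in \cite[\S5]{KSW}. A stable cyclic operad has objects with $S_n$-actions,
indexed by the pairs $(g,n)$ with $2g-2+n>0$, and gluing maps of the shape
\eqref{eq:two}. Its genus $0$ part is a cyclic operad. A modular operad also has
gluing maps of the shape \eqref{eq:one}. There are no units.

Only the form of the axioms matters here. Each one, whether it expresses
equivariance or associativity, equates two operations built from gluing maps,
renumberings and permutations of the inputs, and \emph{each side contains at
least one gluing map}. The stacks $\oMc_{g,n}$ satisfy these axioms
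\cite[\S6]{GK}, through the canonical isomorphisms between curves glued in
different orders.

\subsection*{Proof of Theorem~\ref{thm:main}}
We treat the three cases together. By Corollary~\ref{cor:factor}, the relevant
open substacks $\Uc^k_{g,n}$ form a suboperad of $\oMc$ of the required kind.
The map $u$ is equivariant, and it commutes with gluing because
\begin{equation}\label{eq:map}
  u\widetilde\mu=us\mu u=\mu u.
\end{equation}

Let $F$ be one side of an axiom for $\{\Uc^k_{g,n}\}$, and let $\widetilde F$ be
the same expression for $\{\oEc^k_{g,n}\}$. Singling out the last gluing, write
$F=\rho\mu F'$ and $\widetilde F=\rho\widetilde\mu\widetilde F'$, where $\rho$
is a renumbering. By \eqref{eq:map} and the equivariance of $u$, we have
$u\widetilde F'=F'u$. Since $s$ is also equivariant,
\[
  \widetilde F=\rho\,s\mu u\,\widetilde F'=s\,\rho\mu F'\,u=sFu.
\]
Hence each axiom $F\cong G$ for $\{\Uc^k_{g,n}\}$ gives the axiom
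\[
  \widetilde F=sFu\cong sGu=\widetilde G
\]
for $\{\oEc^k_{g,n}\}$. These isomorphisms lie over the canonical ones in
$\oMc$. As $u$ is faithful, they satisfy the same coherence relations. In genus
$0$ all the stacks are schemes, and the isomorphisms are equalities. This proves
(1)--(3), and \eqref{eq:map} shows that the forgetful maps are maps of
operads.\qed

\begin{remark}
The bound $k\ge3$ in Theorem~\ref{thm:main}(1) is sharp. The scheme
$\oEc^2_{0,3}$ is nonempty by Corollary~\ref{cor:ample}. But for $k=2$ and $C$
of type $(1,1)$, the bundle $H_C$ has rank $2$, and a curve of arithmetic genus
$1$ does not embed in $\Pb^1$. So $\oEc^2_{1,1}$ is empty, and there is no map
$\oEc^2_{0,3}\to\oEc^2_{1,1}$ at all. This example also shows why
$\Uc^2_{g,n}$ must be distinguished from $\oMc_{g,n}$ in the proof of part (3).
\end{remark}

\end{document}
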